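\documentclass[a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheoremstyle{stat}{}{}{\itshape}{}{\bfseries}{.}{.5em}
  {(\thmnumber{#2})\thmname{ #1}\thmnote{ {\normalfont #3}}}
\newtheoremstyle{parg}{}{}{\normalfont}{}{\bfseries}{.}{.5em}
  {(\thmnumber{#2})\thmnote{ #3}}
\theoremstyle{stat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{parg}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\KC}{\mathcal{KC}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pref}[1]{\textup{(\ref{#1})}}
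\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\title{$K3$ curves of higher index and singular quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider pairs $(S,C)$ where $S$ is a $K3$ surface and $C$ is a smooth
curve whose class is $k>1$ times a primitive polarisation. Ciliberto and
Dedieu determined the general fibre of the map $(S,C)\mapsto C$. We give
a short proof of their theorem. We first show that $C$ determines the
restriction of the primitive polarisation. We then recover $S$ from the
embedded curve. The only delicate case is $k=2$, and it is settled by
looking at the quadrics through $S$ that are singular at a point of $C$.
\end{abstract}

\section{Introduction}

The subject of this note is the map $c_g^k:\KC_g^k\to\M_g$,
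$(S,C)\mapsto C$, over the complex numbers. Here:
\begin{itemize}
\item[---] $k\geq 2$ and $g_1\geq 2$ are integers, and $g=1+k^2(g_1-1)$;
\item[---] $\KC_g^k$ parametrises the pairs formed by a smooth $K3$
surface $S$ and a smooth curve $C\in|kL|$, where $L$ is ample and
primitive with $L^2=2g_1-2$;
\item[---] $\M_g$ parametrises smooth curves of genus $g$.
\end{itemize}
The main result of Ciliberto and Dedieu in \cite{CD} is the
determination of the general fibre of $c_g^k$. It is spread over
Sections~1, 3 and~4 of that article, the case $g_1=2$ coming from
\cite{CDdouble}. We collect it in one statement.

\begin{theorem}\label{t:main}
\textup{(i)} For the twelve pairs $(g_1,k)$ with an entry in the table
below, that entry is the dimension of the general fibre of $c_g^k$.
\[
\begin{array}{r|ccccc}
 & k=2 & 3 & 4 & 5 & 6\\ \hline
g_1=2 & 15 & 10 & 6 & 3 & 1\\
3 & 10 & 4 & 1\\
4 & 6 & 1\\
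5 & 3\\
6 & 1
\end{array}
\]
\textup{(ii)} For all other pairs, $c_g^k$ is generically injective.
More precisely, if $(S,C)$ and $(S',C')$ belong to $\KC_g^k$ and $S$ has
Picard number $1$, then every isomorphism $C'\to C$ extends to an
isomorphism $S'\to S$.
\end{theorem}

The second sentence of (ii) implies the first. Indeed the points that are
alone in their fibre form a constructible set, and a very general $S$ has
Picard number~$1$. No generality is required of $C$ or of $S'$.

The proof in \cite{CD} rests on the extension theory of canonical curves
of Wahl \cite{Wahl}, Arbarello--Bruno--Sernesi \cite{ABS} and
Ciliberto--Dedieu--Sernesi \cite{CDS}. This is combined with Prokhorov's
bound for Fano threefolds \cite{Prok} when $g>37$, with a degeneration to
ribbons on the Mukai varieties when $7\leq g_1\leq 10$, and with a
Gauss--Wahl computation from \cite{CLM} when $g_1=6$.

Two other methods give parts of the theorem. Cheng, Li and Wu \cite{CLW}
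reconstruct $S$ from $C$ by Bridgeland wall-crossing, among surfaces of
Picard number~$1$, in the cases of (ii) with $g_1\geq 3$; they also allow
singular curves. On the infinitesimal side, the kernel of $dc_g^k$ is
$H^1(S,T_S(-C))$ \cite{Beau}, and this group is known by work of Knutsen
\cite{Knut} and Dedieu--Sernesi; see the summary in \cite[\S2]{FG}. This
gives the dimension of the general fibre, but not injectivity. The usual
route to the required vanishing for $g_1\geq 7$ passes through the
theorem of Voisin and Schreyer on the syzygies of canonical curves
\cite{Voisin,Schreyer}.

Our proof uses none of these results. Besides textbook facts on $K3$
surfaces and stable sheaves, it needs Saint-Donat's projective models and
Nagata's bound for line subbundles of rank~$2$ bundles on curves. For the
single entry $(6,2)$ it also needs the equations of the general $K3$
surface of genus~$6$. It runs as follows.

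\begin{para}[The root of the canonical bundle (Section~\ref{S:prelim})]
Leave aside the two elementary cases $g_1=2$, $k\leq 3$. A numerical
argument shows that $L|_C$ is the only line bundle on $C$ with its degree
and number of sections. Hence a second surface $S'$ containing $C$ maps
to the ambient space of $S$, compatibly with $C$. The equations of $S$ of
degree less than $k$ vanish on $S'$. This proves (ii), except when $k=2$
and $g_1\geq 7$.
\end{para}

\begin{para}[Complete intersections (Section~\ref{S:CI})]
For $g_1\leq 5$ the table is obtained by counting equations, as in
\cite{CD,CDdouble}. We include these counts for completeness.
\end{para}

\begin{para}[Quadric sections (Section~\ref{S:quadric})]
This is where the simplification takes place. Let $k=2$. A quadric
through $S$ either contains $S'$ or cuts out on it exactly the smooth
curve $C$. So \emph{a quadric through $S$ which is singular at a point of
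$C$ contains $S'$}. We show by a dimension count, uniform in $g_1\geq 7$,
that these quadrics span all the quadrics through $S$. For $g_1=6$ they
confine $S'$ to a threefold, which accounts for the last entry of the
table.
\end{para}

The article \cite{CD} also describes universal extensions and classifies
some spin curves. These are separate results, which we do not discuss.

\section{Preliminaries}\label{S:prelim}

\begin{para}[Notation]\label{p:notation}
The stack $\KC_g^k$ is irreducible of dimension $19+g$, and at a very
general point one has $\Pic(S)=\ZZ L$. This follows from the
corresponding facts on polarised $K3$ surfaces, for which see \cite{Huy}.

For any $(S,C)\in\KC_g^k$ we put $\theta=L|_C$ and $m=g_1-1$, so that
$K_C=k\theta$ and $L^2=2m$. As $H^1(S,jL)=0$ for all $j$, restriction
gives
\begin{equation}\label{eq:restr}
H^0(S,jL)\cong H^0(C,j\theta)\qquad\text{for } j<k.
\end{equation}
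In particular $h^0(\theta)=m+2$ and
$h^1(\theta)=h^0((k-1)\theta)=(k-1)^2m+2$.
\end{para}

\begin{para}[Projective models]\label{p:SD}
We use the following results of Saint-Donat \cite{SD}. A non-empty
complete linear system on a $K3$ surface has no base point outside its
fixed components. If $\Pic(S)=\ZZ L$, then $L$ is globally generated, and
$S$ has a projectively normal model in a space $\P$, with $\O_S(1)=L$, of
the following kind:
\begin{itemize}
\item[---] for $g_1=2$, a sextic $y^2=f(x_0,x_1,x_2)$ in
$\P=\P(1,1,1,3)$;
\item[---] for $g_1=3,4,5$, a complete intersection of type $(4)$,
$(2,3)$, $(2,2,2)$ respectively in $\P=\P^{g_1}$;
\item[---] for $g_1\geq 6$, an intersection of quadrics in $\P=\P^{g_1}$.
\end{itemize}
These descriptions hold on a dense open subset of the moduli space. Thus
$S$ is defined by equations of degree at most $e$, where $e=6,4,3$ for
$g_1=2,3,4$, and $e=2$ for $g_1\geq 5$.
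\end{para}

\begin{para}[Lazarsfeld--Mukai bundles]\label{p:LM}
The construction below is that of \cite{Laz}; the use of stable factors
in this setting appears for instance in \cite{LC1}. Assume
$\Pic(S)=\ZZ L$. Let $C\in|kL|$ be smooth, where for the moment $k=1$ is
allowed, and let $A$ be a globally generated line bundle on $C$. The
kernel of the evaluation map $H^0(A)\otimes\O_S\to A$ is a vector bundle
with no non-zero section. Its dual $E$ therefore satisfies
$\Hom(E,\O_S)=0$, and fits in an exact sequence
\begin{equation}\label{eq:LM}
0\to H^0(A)^\vee\otimes\O_S\to E\to \O_C(K_C-A)\to 0 .
\end{equation}
Refine the Harder--Narasimhan filtration of $E$ so that its factors
$E_1,\dots,E_t$ are torsion free and slope-stable, with non-increasing
slopes. Here $E_1$ is a saturated subsheaf and $E_t$ is a quotient of
$E$. Write $r_i=\rk E_i$, $c_1(E_i)=a_iL$ and $s_i=\chi(E_i)-r_i$. From
\eqref{eq:LM} we get
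\begin{equation}\label{eq:sums}
\textstyle\sum r_i=h^0(A),\qquad \sum a_i=k,\qquad \sum s_i=h^1(A).
\end{equation}
We claim that for all $i$,
\begin{equation}\label{eq:ineq}
a_i\geq 1\qquad\text{and}\qquad r_is_i\leq a_i^2m+1 .
\end{equation}
Indeed, $E_t$ is generated by its sections off $C$, so there is an
injection $\O_S^{\oplus r_t}\to E_t^{\vee\vee}$. Its determinant is a
non-zero section of $a_tL$. If $a_t\leq 0$ the injection is thus an
isomorphism, against $\Hom(E,\O_S)=0$. So the smallest slope is positive,
and all $a_i\geq 1$. Next, $E_i$ is stable, hence simple, so Riemann--Roch
and Serre duality give $2r_is_i-2a_i^2m=\chi(E_i,E_i)\leq 2$.
\end{para}

\begin{corollary}[(Lazarsfeld \cite{Laz})]\label{c:BN}
Assume $\Pic(S)=\ZZ L$, and let $D\in|L|$ be smooth. Then
$h^0(A)\,h^1(A)\leq g_1$ for every line bundle $A$ on $D$.
\end{corollary}

\begin{proof}
We may assume $h^0(A)>0$. Removing base points preserves $h^0$ and
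increases $h^1$, so we may assume that $A$ is globally generated. Now
apply \pref{p:LM} with $k=1$, which forces $t=1$.
\end{proof}

Apart from the case $(g_1,k)=(2,2)$, the next statement can also be
deduced from a much more general theorem of Lelli-Chiesa
\cite[Thm.~1.1]{LC2}. In Picard number~$1$ it has a short direct proof.

\begin{proposition}\label{pr:root}
Let $(S,C)\in\KC_g^k$, with $\Pic(S)=\ZZ L$ and $(g_1,k)\neq(2,3)$. If
$\theta'$ is a line bundle on $C$ with $\deg\theta'=\deg\theta$ and
$h^0(\theta')=h^0(\theta)$, then $\theta'\cong\theta$.
\end{proposition}

\begin{proof}
Apply \pref{p:LM} to the moving part $A$ of $\theta'$. Then
\begin{equation}\label{eq:target}
\textstyle\sum r_i=m+2,\qquad \sum s_i\geq (k-1)^2m+2 .
\end{equation}
If $t=1$, then $r_1s_1\geq(m+2)((k-1)^2m+2)>k^2m+1$, because
$2(k-1)^2+2\geq k^2$. This contradicts \eqref{eq:ineq}.

Suppose that all $a_i\leq k-2$. The function $a\mapsto am+1/a$ is
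increasing for $a\geq 1$, so
\[
\sum s_i\leq\sum a_i\Bigl(a_im+\frac1{a_i}\Bigr)
\leq k(k-2)m+\frac{k}{k-2}.
\]
By \eqref{eq:target} this gives $m+2\leq k/(k-2)$. Hence $(m,k)=(1,3)$,
which is the excluded case.

Therefore $t=2$, and the $a_i$ are $k-1$ and $1$ in some order. Let $F$
be the factor with $c_1(F)=(k-1)L$; if $k=2$, choose one of least rank.
If $\rk F\geq 2$, then \eqref{eq:ineq} gives
\[
s_1+s_2\leq
\begin{cases}
m+1 & \text{if } k=2,\\
\frac12\bigl((k-1)^2m+1\bigr)+m+1 & \text{if } k\geq 3,
\end{cases}
\]
and both bounds contradict \eqref{eq:target}. So $F$ has rank~$1$. The
other factor has rank $m+1\geq2$ and smaller slope. Thus $F=E_1$ is a
saturated rank~$1$ subsheaf of $E$, whence $F\cong(k-1)L$.

Since $\Hom(F,\O_S)=0$, the sequence \eqref{eq:LM} yields a non-zero map
$F\to\O_C(K_C-A)$, that is, a non-zero section of $\theta-A$. As $\theta$
is globally generated and $h^0(A)=h^0(\theta)$, we get $A\cong\theta$.
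Comparing degrees gives $\theta'=A$.
\end{proof}

\begin{para}[Comparing two surfaces]\label{p:phi}
Assume $(g_1,k)\neq(2,2),(2,3)$. Let $(S,C)$ and $(S',C')$ be in
$\KC_g^k$, with $\Pic(S)=\ZZ L$ and $C'\in|kL'|$. Identify $C'$ with $C$
by a given isomorphism, and let $\sigma\in H^0(S',kL')$ be an equation of
$C$ in $S'$.

By \pref{p:notation} and \pref{pr:root} we have $L'|_C\cong\theta$. The
coordinates of $\P\supset S$ have weights less than $k$, so by
\eqref{eq:restr} their restrictions to $C$ extend uniquely to $S'$. In
particular $|L'|$ has no base point on the ample curve $C$. It thus has
no fixed component, and by \pref{p:SD} no base point at all. The extended
coordinates therefore define a morphism
\[
\varphi:S'\to\P,
\]
which is finite and restricts to the inclusion on $C$. It has the
following two properties.
\begin{itemize}
\item[(a)] If $F$ is a form of degree $j$ vanishing on $C$, then
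$\varphi^*F\in\sigma\cdot H^0(S',(j-k)L')$.
\item[(b)] If $\varphi(S')\subseteq S$, then $\varphi:S'\to S$ is an
isomorphism.
\end{itemize}
The first is clear. For the second, $\varphi^*L=L'$ and $L^2=(L')^2$, so
$\varphi$ is finite of degree~$1$ onto the smooth surface $S$.
\end{para}

\begin{corollary}\label{c:large}
Part \textup{(ii)} of Theorem~\pref{t:main} holds when $k>e$.
\end{corollary}

\begin{proof}
By (a) the equations of $S$ pull back to zero, so (b) applies.
\end{proof}

The pairs with $k\leq e$ are the twelve pairs of the table, and the pairs
$(g_1,2)$ with $g_1\geq 7$.

\section{Complete intersections}\label{S:CI}

In this section we obtain the first four lines of the table. The counts
are those of \cite[\S3]{CD} and \cite{CDdouble}.

\begin{para}[How to count]\label{p:count}
Assume $(g_1,k)\neq(2,2),(2,3)$. As $\KC_g^k$ is irreducible, we may
restrict to the dense open subset where the models of \pref{p:SD} exist,
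and compute the fibre through a very general $(S,C)$. Up to the finite
group $\Aut(C)$, a point of this fibre is the isomorphism class of a
surface $S'$ equipped with an embedding of $C$.

For such an $S'$, the map $\varphi$ embeds $S'$ as a surface of the kind
listed in \pref{p:SD}. This is clear if $g_1\geq 3$. If $g_1=2$, it holds
because by \eqref{eq:restr} the extension of $y|_C$ to $S'$ is not a
cubic form in the $x_i$. The point of the fibre and the surface
$\varphi(S')\supset C$ determine each other.

Conversely, let $S$ move in an irreducible family of surfaces in $\P$
containing $C$. The general member is a smooth $K3$ surface on which
$\O(1)$ is primitive and $C\in|\O(k)|$, as both conditions are
topological. It gives a point of the fibre, for which $\varphi$ is the
inclusion. So we have to count the surfaces of the given kind that contain
$C$. By projective normality, the ideal of $C$ is generated by that of
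$S$ and one form of degree~$k$.
\end{para}

\begin{para}[$g_1=3$]
The quartics through $C$ form a projective space of dimension
$h^0(\O_{\P^3}(4-k))$. This equals $10,4,1$ for $k=2,3,4$.
\end{para}

\begin{para}[$g_1=4$]
For $k=3$ the curve lies on a single quadric, on which the cubics through
$C$ cut out a pencil. The dimension is $1$. For $k=2$ the curve lies on a
pencil of quadrics, and its ideal has dimension $11$ in degree~$3$. On
each quadric these cubics cut out a linear system of dimension
$11-5-1=5$. A surface of type $(2,3)$ lies on only one quadric, so the
dimension is $1+5=6$.
\end{para}

\begin{para}[$g_1=5$]
For $k=2$ we choose three independent quadrics in the $4$-dimensional
vector space of quadrics through $C$. Their span varies in a $\P^3$.
\end{para}

\begin{para}[$g_1=2$]
For $k=4,5,6$ the sextics of $\P(1,1,1,3)$ through $C$ form a projective
space of dimension $h^0(\O_{\P^2}(6-k))=6,3,1$.

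For $k=2,3$ we compute the image of $c_g^k$ instead. If $k=2$, then $C$
is the double cover of a conic, branched at its $12$ points on the sextic
$f=0$. Any $12$ general points of the conic arise in this way. So the
image is dense in the hyperelliptic locus of $\M_5$, and the general
fibre has dimension $24-9=15$. If $k=3$, the general $C$ has equation
$y=h(x)$ with $h$ a cubic, and is isomorphic to the plane sextic $f=h^2$.
Every smooth plane sextic occurs, already with $h=0$. These curves have
$27-8=19$ moduli, so the general fibre has dimension $29-19=10$.
\end{para}

\section{Quadric sections}\label{S:quadric}

It remains to treat $k=2$ and $g_1\geq 6$. We keep the setting of
\pref{p:phi}. Let $I$ be the vector space of quadratic forms vanishing on
$S\subset\P^{g_1}$. For $p\in C$, let $I_p\subseteq I$ be the subspace of
those that are singular at $p$. Note that $C$ spans $\P^{g_1}$, by
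\eqref{eq:restr}.

\subsection{Useful results}

\begin{lemma}\label{l:key}
If $p\in C$ and $Q\in I_p$, then $\varphi^*Q=0$.
\end{lemma}

\begin{proof}
By \pref{p:phi}(a) we have $\varphi^*Q=\lambda\sigma$ for some
$\lambda\in\CC$. The left-hand side vanishes to order at least $2$ at
$p$. As $C$ is smooth, $\sigma$ vanishes there to order~$1$. Hence
$\lambda=0$.
\end{proof}

The next lemma is a special case of the normal generation theorem of
Green and Lazarsfeld \cite{GL}, and we reproduce their argument. It uses
Nagata's theorem \cite{Nag}: a rank~$2$ vector bundle $N$ on a smooth
curve of genus $g_1$ has a line subbundle of degree at least
$\frac12(\deg N-g_1)$.

\begin{lemma}\label{l:GL}
Assume $g_1\geq 7$. Let $D\in|L|$ be smooth, let $p,q\in D$, and set
$B=K_D-p-q$. Then $h^0(B)=g_1-2$, $h^0(2B)=3g_1-7$, and the
multiplication map $\mu:\Sym^2H^0(B)\to H^0(2B)$ is surjective.
\end{lemma}

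\begin{proof}
By \pref{c:BN} we have $h^0(p+q)=1$, and the two dimensions follow from
Riemann--Roch. Suppose that $\mu$ is not surjective. Then some non-zero
element of $H^0(2B)^\vee=\Ext^1(B,K_D-B)$ vanishes on its image. This
element defines a non-split extension
\[
0\to\O_D(p+q)\to N\to B\to 0
\]
whose coboundary map $H^0(B)\to H^1(K_D-B)=H^0(B)^\vee$ is zero. Thus
$\det N=K_D$ and $h^0(N)=g_1-1$.

Let $A\subset N$ be a line subbundle of degree at least
$\frac12(g_1-2)>2$. The map $A\to B$ is non-zero for degree reasons, and
it is not an isomorphism since the extension does not split. So
$3\leq\deg A\leq 2g_1-5$. Put $u=h^0(A)$ and $v=h^1(A)=h^0(N/A)$. Then
\[
u+v\geq g_1-1,\qquad |u-v|=|\deg A-g_1+1|\leq g_1-4 .
\]
It follows that $u,v\geq 2$. Hence $uv\geq 2(u+v)-4\geq 2g_1-6>g_1$,
which contradicts \pref{c:BN}.
\end{proof}

\subsection{Results and proofs}

\begin{proposition}\label{pr:span}
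If $g_1\geq 7$, the subspaces $I_p$, for $p\in C$, span $I$.
\end{proposition}

\begin{proof}
We first show that $I_p+I_q$ has codimension at most $1$ in $I$ for
general $(p,q)\in C\times C$. Since $h^0(2L)=4g_1-2$, we have
\[
\dim I\geq\binom{g_1+2}{2}-(4g_1-2)=\binom{g_1-2}{2}.
\]
The differential at $p$ of a member of $I$ lies in the conormal space of
$S$. So $I_p$ has codimension at most $g_1-2$ in $I$, and so does $I_q$.

There is a hyperplane $H$ through $p$ and $q$ such that $D=S\cap H$ is
smooth. Indeed, the triples $(p,q,H)$ with $p\neq q$ in $C\cap H$ form an
irreducible variety, and a general hyperplane occurs in such a triple.
Restriction to $H$ is injective on $I$, because $S$ is not contained in a
union of two hyperplanes. If $Q\in I_p\cap I_q$, then $Q|_H$ is a
quadratic expression in the linear forms on $H$ that vanish at $p$ and
$q$, and it vanishes on $D$. In other words $Q|_H\in\ker\mu$, with $\mu$
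as in \pref{l:GL}. Therefore
\[
\dim(I_p\cap I_q)\leq\binom{g_1-1}{2}-(3g_1-7)
=\binom{g_1-2}{2}-(2g_1-5).
\]
So $I_p\cap I_q$ has codimension at least $2g_1-5$ in $I$, and $I_p+I_q$
has codimension at most $2(g_1-2)-(2g_1-5)=1$.

Now suppose that $W=\sum_{p\in C}I_p$ is different from $I$. Then $W$ is
a hyperplane of $I$, and $W=I_p+I_q$ for general $(p,q)$. Let $Q\in W$,
and let $b$ be its polar bilinear form. As $Q$ is the sum of a form
singular at $p$ and a form singular at $q$, we have $b(p,q)=0$. This
holds for general $p,q\in C$, and $C$ spans $\P^{g_1}$, so $b=0$. Hence
$W=0$, which is absurd since $\dim I\geq 10$.
\end{proof}

\begin{corollary}\label{c:two}
Part \textup{(ii)} of Theorem~\pref{t:main} holds when $k=2$ and
$g_1\geq 7$.
\end{corollary}

\begin{proof}
By \pref{l:key} and \pref{pr:span}, every quadric through $S$ contains
$\varphi(S')$. As $S$ is an intersection of quadrics, \pref{p:phi}(b)
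applies.
\end{proof}

\begin{para}[$g_1=6$]\label{p:six}
The general polarised $K3$ surface of genus $6$ is a quadric section
$S=V\cap Q_0$ of a smooth quintic threefold
$V=\mathbf{G}(2,5)\cap\P^6\subset\P(\wedge^2\CC^5)$ \cite[\S4]{Mukai}.
The threefold is defined in $\P^6$ by the Pl\"ucker forms
\[
P_v(\omega)=v\wedge\omega\wedge\omega,\qquad v\in\CC^5 .
\]
A point $p\in C$ corresponds to a $2$-dimensional subspace
$\Pi_p\subset\CC^5$, and $P_v\in I_p$ whenever $v\in\Pi_p$. The subspaces
$\Pi_p$ span $\CC^5$, for otherwise $C$ would lie in some
$\P(\wedge^2\CC^4)=\P^5$. By \pref{l:key} all the $P_v$ pull back to
zero, so $\varphi(S')\subset V$.

Write $C=V\cap Q_0\cap Q_1$. Both $\varphi^*Q_0$ and $\varphi^*Q_1$ are
scalar multiples of $\sigma$, so $\varphi(S')$ lies on some member $Q$ of
the pencil $\langle Q_0,Q_1\rangle$. In the situation of \pref{p:count},
the surfaces $\varphi(S')$ and $V\cap Q$ both have degree $10$, hence
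coincide. Conversely, by \pref{p:count} the general member of this pencil
of surfaces gives a point of the fibre. The general fibre of $c_{21}^2$
thus has dimension~$1$.
\end{para}

Part (i) of Theorem~\pref{t:main} is now proved by Section~\ref{S:CI} and
\pref{p:six}, and part (ii) by \pref{c:large} and \pref{c:two}.\qed

\begin{para}[Remark]
The contrast between $g_1=6$ and $g_1\geq 7$ has a counterpart for linear
syzygies, described by Aprodu, Bruno and Sernesi \cite{ApBS}. The
quadrics involved in the linear syzygies of a canonical curve cut out the
curve itself when its Clifford index is at least~$3$, and a Del Pezzo
surface when it is general of genus~$6$. The first of these facts rests
on the theorem of Voisin and Schreyer. Using singular quadrics instead of
syzygies is what allows us to do without that theorem.
\end{para}

\begin{para}[Remark]
The coranks of the Gauss--Wahl maps recorded in \cite{CD} follow from
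Theorem~\pref{t:main} in the same way as they do there. By
\cite[Thm.~2.6]{CDS}, when $g\geq 11$ and $C$ has Clifford index at
least~$3$, the corank exceeds the dimension of the fibre by~$1$.
\end{para}

\end{document}
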